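\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LO}{\mathcal{LO}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Homeo}{\mathrm{Homeo}_+(\R)}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Weak mixing on the space of left-orderings\\ of a free product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Rivas proved that a free product of non-trivial left-orderable
groups has no isolated left-orderings. We show that the conjugation action on
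its space of left-orderings is topologically weakly mixing of all orders, even
when restricted to any subgroup that is neither cyclic nor conjugate into a
factor. Hence finitely many inequalities never determine the restriction of an
ordering to such a subgroup. For free groups the hypothesis on the subgroup is
optimal, and the result answers a question of Rivas on the diagonal action. For
countable free products we also show that these subgroups have dense image
under a generic action on the line. Finally, we extend weak mixing to a class
of cyclic splittings that includes all non-abelian limit groups.
\end{abstract}

\section*{Introduction}

A \emph{left-ordering} of a group $\Gamma$ is a total order $\preceq$ that is
invariant under left multiplication. We identify it with its \emph{positive
cone} $P=\{\gamma\mid id\prec\gamma\}$. The set $\LO(\Gamma)$ of all
left-orderings is a compact, totally disconnected Hausdorff space, with a basis
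formed by the sets
\[
V_S=\{P\in\LO(\Gamma)\mid S\subseteq P\},\qquad S\subseteq\Gamma\text{ finite}.
\]
It is metrizable when $\Gamma$ is countable \cite{sikora}. The group $\Gamma$
acts on it by homeomorphisms through $\gamma(P)=\gamma P\gamma^{-1}$.

An action of a group $\Lambda$ on a space $X$ is \emph{weakly mixing of all
orders} if, for every $k\geq1$ and all non-empty open sets $U,V\subseteq X^k$,
some $\lambda\in\Lambda$ satisfies $\lambda(U)\cap V\neq\emptyset$ for the
diagonal action. If $X$ is compact and metrizable, Baire's theorem then gives a
comeager set of points with dense orbit in each $X^k$.

McCleary \cite{mccleary} showed that non-abelian free groups have no isolated
left-orderings, and Navas \cite{navas} found a dynamical proof. Rivas
\cite[Theorem A]{rivas} extended the result to all free products of non-trivial
left-orderable groups. It was later obtained for several families of cyclic
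splittings and one-relator groups \cite{abr,ab}, and there is a bi-invariant
analogue \cite{muliarchyk}. Less is known about the conjugation action. Clay
\cite{clay} proved that it has a dense orbit for non-abelian free groups, and
Alonso, Brum and Rivas \cite{abr} did so for closed orientable hyperbolic
surface groups. Rivas, who reproved Clay's theorem, asked in \cite{rivas}
whether a non-abelian free group $F$ of countable rank has a dense orbit in
$\LO(F)\times\LO(F)$.

Our main result strengthens both the theorem of Rivas and that of Clay. Each
non-trivial element of $G*H$ has a unique normal form, whose \emph{letters} lie
alternately in $G\setminus\{id\}$ and $H\setminus\{id\}$. We say that $\gamma$
\emph{contains} $w$ if the normal form of $w$ is a block of consecutive letters
in that of $\gamma$. A subgroup of $G*H$ is \emph{non-elementary} if it is
neither cyclic nor conjugate into $G$ or $H$.

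\begin{thmA}
Let $G$ and $H$ be non-trivial left-orderable groups, of any cardinality, and
let $\Lambda$ be a non-elementary subgroup of $\Gamma=G*H$. Then the action of
$\Lambda$ on $\LO(\Gamma)$ is weakly mixing of all orders.

More precisely, given $k\geq1$ and non-empty open sets
$U,V\subseteq\LO(\Gamma)^k$, there is a non-trivial $w\in\Lambda$ such that
$\gamma(U)\cap V\neq\emptyset$ for every $\gamma\in\Gamma$ that contains $w$.
\end{thmA}

The theorem of Rivas is the case $\Lambda=\Gamma$ of the first corollary below.
The second corollary answers his question.

\begin{cor}\label{cor:isolated}
Let $\Gamma$ and $\Lambda$ be as in Theorem A. Every neighborhood of a
left-ordering $\preceq$ of $\Gamma$ contains a left-ordering whose restriction
to $\Lambda$ differs from that of $\preceq$.
\end{cor}

\begin{cor}\label{cor:free}
Let $F$ be a countable non-abelian free group and let $k\geq1$. A subgroup of
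$F$ has a dense orbit in $\LO(F)^k$ if and only if it is not cyclic.
\end{cor}

In \S\ref{sec:example} we check that weak mixing cannot be improved to mixing,
and that neither condition on $\Lambda$ can be dropped.

Theorem A has a counterpart for actions on the line. For a countable group
$\Gamma$, let $\Rep(\Gamma)$ be the space of homomorphisms $\Gamma\to\Homeo$,
where $\Homeo$ carries the compact-open topology.

\begin{thmB}
Let $G$ and $H$ be countable, non-trivial and left-orderable. For all $\rho$ in
a comeager subset of $\Rep(G*H)$, the image under $\rho$ of every
non-elementary subgroup is dense in $\Homeo$.
\end{thmB}

The closest earlier results concern the whole group. Glass and McCleary
\cite{gm} constructed a faithful, highly order-transitive action of $G*H$ on
the rationals. Akhmedov and Cohen \cite[Theorem 4.1]{ac} proved that a generic
pair of increasing homeomorphisms of the interval generates a dense subgroup.
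Combined with Lemma \ref{lem:transfer} below, their theorem would suffice to
answer the question of Rivas in rank two.

Generic density survives cyclic splittings, which takes us beyond free
products.

\begin{thmC}
Let $\Gamma$ be a countable left-orderable group. Assume that either
\begin{itemize}
\item[(i)] $\Gamma$ is the fundamental group of a finite graph of groups with
cyclic edge groups, in which some vertex group is a non-trivial free product;
or
\item[(ii)] $\Gamma$ is finitely generated, non-abelian, and acts freely on an
$\R^n$-tree.
\end{itemize}
Then a generic $\rho\in\Rep(\Gamma)$ has dense image, and the action of
$\Gamma$ on $\LO(\Gamma)$ is weakly mixing of all orders.
\end{thmC}

Case (i) includes the groups of closed surfaces of negative Euler
characteristic, and case (ii) includes all non-abelian limit groups
\cite{guirardel}. Left-orderability is automatic in case (ii) \cite{chiswell}.
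We do not obtain the analogue of Corollary \ref{cor:free} for these groups.

\medskip
\noindent{\bf Question:} Does every non-abelian subgroup of a limit group
$\Gamma$ have a dense orbit in $\LO(\Gamma)$?
\medskip

As in \cite{rivas}, we perturb an action of $G*H$ by conjugating one of the
factors. A first, uniformly small, conjugation removes the global fixed points
of $\Lambda$. A second one, supported far away, makes a single word take
finitely many prescribed values. Blow-ups, concatenation of actions and the
intermediate value theorem are also used by Chen and Lodha \cite{cl} to solve
equations in actions of free products. The proof of Theorem C rests on the
classical description of conjugacy by signed orbitals \cite{holland}. Conjugacy
arguments of this kind were applied to amalgams in \cite{bg,abr,ab}.

\section{Actions on the line and left-orderings}\label{sec:tools}

Throughout this section, $\Gamma$ is a non-trivial countable left-orderable
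group. The group $\Homeo$ is Polish, and its topology coincides with that of
pointwise convergence, on $\R$ or on any dense subset of $\R$. Thus
$\Rep(\Gamma)$ is a Polish space, with a basis of open sets defined by finitely
many inequalities of the form $r<\rho(\gamma)(r')<r''$.

Let $f$ be an automorphism without fixed points of a totally ordered set $Q$.
The \emph{orbitals} of $f$ are the convex hulls in $Q$ of its orbits. They
partition $Q$ and are totally ordered. On each of them $f$ moves all points up
or all points down, and this defines the \emph{sign} of the orbital.

\begin{defn}
The automorphism $f$ is \emph{rich} if $Q$ is countable and densely ordered,
there is no first or last orbital, and orbitals of both signs lie between any
two distinct orbitals. A representation $\rho\in\Rep(\Gamma)$ is \emph{rich} if
it preserves a countable dense set $Q_\rho\subset\R$ on which every
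$\gamma\neq id$ acts as a rich automorphism. In particular, the action on
$Q_\rho$ is free.
\end{defn}

The next lemma is a variant of the usual dynamical realization.

\begin{lem}\label{lem:rich}
Let $\Gamma$ act by automorphisms on a totally ordered set $X$. Given
$x_1<\dots<x_m$ in $X$ and $r_1<\dots<r_m$ in $\R$, there is a rich
$\rho\in\Rep(\Gamma)$ such that
\[
\gamma x_i<\gamma'x_j\ \Longrightarrow\ \rho(\gamma)(r_i)<\rho(\gamma')(r_j)
\qquad\text{for all }\gamma,\gamma',i,j.
\]
In particular, rich representations are dense in $\Rep(\Gamma)$.
\end{lem}

\begin{proof}
Keeping only the orbits of the $x_i$, we may assume that $X$ is countable. Fix
a left-ordering of $\Gamma$. Replace $X$ by $X\times\Gamma$, with the
lexicographic order and the diagonal action, and replace $x_i$ by $(x_i,id)$.
This keeps all the strict inequalities and makes the action free.

Let $L$ be an initial segment of $X$, let $K$ be its stabilizer, and let
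$\preceq$ be a left-ordering of $K$. Insert each coset $\gamma K$ in the cut
determined by $\gamma L$, ordered so that $\delta<\delta'$ when
$id\prec\delta^{-1}\delta'$. This gives an invariant total order on
$X\sqcup\Gamma$, and the action is still free.

With $L=\{z\mid z\leq x\}$, this operation adds a point between $x$ and all
larger points of $X$. Next, take $\gamma\neq id$ and let $L$ define the cut
just above, or just below, a given orbital of $\gamma$. Then $\gamma\in K$, so
a new orbital of $\gamma$ appears in this cut. Reversing $\preceq$ if
necessary, we can give it either sign.

Perform all these countably many insertions one after another, repeat the
process on the resulting set, and so on. On the union $Q$, every
$\gamma\neq id$ is rich. By Cantor's theorem there is an increasing bijection
from $Q$ onto a dense subset of $\R$ that sends each $x_i$ to $r_i$. The action
extends to $\R$ by continuity, and this is $\rho$. For the last assertion, take
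$X=\R$ with any given action, and $x_i=r_i$.
\end{proof}

\begin{defn}
A subgroup $\Lambda\leq\Gamma$ is \emph{generically dense in $\Gamma$} if, for
all non-empty open sets $\cU\subseteq\Rep(\Gamma)$ and $\cO\subseteq\Homeo$,
some $\rho\in\cU$ satisfies $\rho(\Lambda)\cap\cO\neq\emptyset$.
\end{defn}

The condition $\rho(\Lambda)\cap\cO\neq\emptyset$ is open in $\rho$. By Baire's
theorem, the definition therefore says that $\rho(\Lambda)$ is dense in
$\Homeo$ for a comeager set of $\rho$. The following lemma takes us from
actions back to orderings.

\begin{lem}\label{lem:transfer}
Let $U,V\subseteq\LO(\Gamma)^k$ be non-empty and open. There are a non-empty
open set $\cU\subseteq\Rep(\Gamma)$, points $x_1<\dots<x_k$ and non-empty open
intervals $J_1<\dots<J_k$ with the following property. If $\gamma\in\Gamma$ and
$\rho_1,\dots,\rho_k\in\cU$ satisfy $\rho_i(\gamma)(x_i)\in J_i$ for all $i$,
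then $\gamma(U)\cap V\neq\emptyset$.

Consequently, the action on $\LO(\Gamma)$ of a generically dense subgroup is
weakly mixing of all orders.
\end{lem}

\begin{proof}
We may assume that $U=\prod_iV_{S_i}$ and $V=\prod_iV_{T_i}$. Choose an
ordering in each of these $2k$ factors, and place the $2k$ ordered copies of
$\Gamma$ one after another. Lemma \ref{lem:rich} gives a representation and
points $x_1<\dots<x_k<y_1<\dots<y_k$ such that the elements of $S_i$ move $x_i$
up and those of $T_i$ move $y_i$ up. If the $J_i$ are small disjoint open
intervals around the $y_i$, the conditions
\[
\rho(s)(x_i)>x_i,\qquad \rho(t)(y)>y
\qquad(1\leq i\leq k,\ s\in S_i,\ t\in T_i,\ y\in\overline{J_i})
\]
define a non-empty open set $\cU$.

Let $\gamma$ and $\rho_i$ be as in the statement. The union of
$\{\delta\mid\rho_i(\delta)(x_i)>x_i\}$ with a positive cone of the
$\rho_i$-stabilizer of $x_i$ is a positive cone $P_i$ of $\Gamma$. It contains
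$S_i$ and $\gamma^{-1}T_i\gamma$. Hence $(P_1,\dots,P_k)$ lies in $U$, and its
image under $\gamma$ lies in $V$. The last assertion follows by taking
$\cO=\{f\mid f(x_i)\in J_i\text{ for all }i\}$.
\end{proof}

\section{Proof of Theorems A and B}

In this section $\Gamma=G*H$, where $G$ and $H$ are non-trivial and
left-orderable. A product of elements of $\Gamma$ is \emph{reduced} if its
normal form is the concatenation of their normal forms (that of $id$ being
empty). We first replace $\Lambda$ by a convenient two-generator group.

\begin{lem}\label{lem:uv}
Let $\Lambda\leq\Gamma$ be non-elementary. Some conjugate $g^{-1}\Lambda g$
contains elements $u,v$ such that, for all $m\neq0$, the normal form of $u^m$
begins and ends in $G$, and that of $v^m$ begins and ends in $H$.
\end{lem}

\begin{proof}
Let $T$ be the Bass--Serre tree \cite{serre}. The group $\Gamma$ is
torsion-free and acts freely and transitively on the edges of $T$. So each
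$\gamma\neq id$ has either an axis or a unique fixed vertex. We call this set
$A_\gamma$, and note that $A_{\gamma^m}=A_\gamma$ for $m\neq0$.

We claim that $A_u\cap A_v=\emptyset$ for some non-trivial $u,v\in\Lambda$. If
a non-trivial $u\in\Lambda$ fixes a vertex, then some $\lambda\in\Lambda$ moves
this vertex, and we take $v=\lambda u\lambda^{-1}$. Otherwise $\Lambda$ is
free, so it contains non-commuting elements $u$ and $z$. Their axes share no
ray, since the commutator $[u,z]$ fixes no edge. Hence the projection of $A_u$
to $A_z$ is bounded, and we take $v=z^muz^{-m}$ with $m$ large.

Let $e$ be the edge joining the vertices fixed by $G$ and $H$, and let
$T_G,T_H$ be the corresponding half-trees on its two sides. After conjugating,
and exchanging $u$ and $v$ if necessary, we have $A_u\subseteq T_G$ and
$A_v\subseteq T_H$. For $m\neq0$, the element $u^m$ preserves no component of
$T\setminus A_u$. One such component contains $T_H$ and the interior of $e$, so
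$u^me\subseteq T_G$. This says that the leftmost letter of $u^m$ lies in $G$.
The same fact for $u^{-m}$ gives the rightmost letter, and the argument for $v$
is identical.
\end{proof}

Fix such $u,v$ and put $\Lambda_0=\langle u,v\rangle$. Alternating products of
powers of $u$ and $v$ are reduced. Moreover,
\begin{equation}\label{eq:join}
\text{for all $\gamma,\gamma'\neq id$ there is $\nu\in\{id,u,v\}$ such that
$\gamma\nu\gamma'$ is reduced.}
\end{equation}
It suffices to prove Theorem A for $\Lambda_0$. Indeed, suppose that
$w\in\Lambda_0$ has the required property. Choose a reduced product $pwq$, with
$p,q\in\Lambda_0$ having more letters than $g$. Then $gpwqg^{-1}$ belongs to
$\Lambda$ and contains $w$, so it also has the required property.

Similarly, for Theorem B it suffices to show that $\Lambda_0$ is generically
dense in $\Gamma$. Conjugation does not affect density of the image, and there
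are only countably many pairs $(u,v)$.

\subsection{Two perturbations}

In this subsection and the next, $\Gamma$ is countable. For
$\rho\in\Rep(\Gamma)$ and $\varphi\in\Homeo$, define
$\rho^\varphi\in\Rep(\Gamma)$ by
\[
\rho^\varphi(s)=\rho(s)\quad(s\in G),\qquad
\rho^\varphi(s)=\varphi\,\rho(s)\,\varphi^{-1}\quad(s\in H).
\]
This depends continuously on $\varphi$, and
$(\rho^\varphi)^\psi=\rho^{\psi\varphi}$.

We call $\rho$ \emph{oscillating} if, for each non-trivial $s\in G\cup H$, the
set $\{x\mid\rho(s)(x)>x\}$ is unbounded above and below. Rich representations
are oscillating. The property passes from $\rho$ to $\rho^\varphi$. Since it
applies to $s^{-1}$ as well as to $s$, it is also preserved by reflecting the
line.

\begin{lem}\label{lem:nofix}
Every non-empty open set $\cU\subseteq\Rep(\Gamma)$ contains an oscillating
$\rho$ for which all $\Lambda_0$-orbits are unbounded above and below.
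\end{lem}

\begin{proof}
Take a rich $\rho_0\in\cU$ and $\varepsilon>0$. Let $S$ be the finite set of
letters of $u$ and $v$. For $i\in\Z$, choose points
$z_i\in Q_{\rho_0}\cap(i\varepsilon,(i+1)\varepsilon)$ one at a time, avoiding
the images of the earlier ones under $\rho_0(S\cup S^{-1})$. The action on
$Q_{\rho_0}$ is free, so the closed sets $Z=\{z_i\mid i\in\Z\}$ and
$\bigcup_{s\in S}\rho_0(s)(Z)$ are disjoint. Let $W_1$ and $W_2$ be disjoint
open neighborhoods of them. Then $W=W_1\cap\bigcap_{s\in S}\rho_0(s)^{-1}(W_2)$
is an open neighborhood of $Z$ with
\[
\rho_0(s)(W)\cap W=\emptyset\qquad(s\in S).
\]
Choose $e_{2i}<e_{2i+1}$ such that
$[e_{2i},e_{2i+1}]\subseteq W\cap(i\varepsilon,(i+1)\varepsilon)$. Let
$\varphi$ map $[e_j,e_{j+1}]$ affinely onto $[e_{j+1},e_{j+2}]$ for every
$j\in\Z$. Then $\R=W\cup\varphi(W)$, and $\varphi$ moves points by less than
$2\varepsilon$. For small $\varepsilon$, the oscillating representation
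$\rho=\rho_0^\varphi$ thus lies in $\cU$.

Under $\rho$, each letter in $S\cap G$ sends $W$ into
$\R\setminus W\subseteq\varphi(W)$, and each letter in $S\cap H$ sends
$\varphi(W)$ into $\R\setminus\varphi(W)\subseteq W$. Since $u$ begins and ends
in $G$, the map $\rho(u)$ sends $W$ into its complement. Likewise $\rho(v)$
sends $\varphi(W)$ into its complement. Hence $\rho(\Lambda_0)$ has no global
fixed point. A finite supremum or infimum of an orbit would be such a point.
\end{proof}

Let $\gamma=s_n\cdots s_1$ be in normal form. The \emph{$\rho$-trajectory} of
$x$ under $\gamma$ is the sequence given by $p_0=x$ and
$p_i=\rho(s_i)(p_{i-1})$ for $1\leq i\leq n$. It \emph{passes above} $N$ if
some $p_i>N$. If $\varphi$ is the identity on an interval containing this
trajectory, then the $\rho^\varphi$-trajectory is the same. We write $\cK_N$
for the group of all $\varphi\in\Homeo$ that are the identity on $(-\infty,N]$.

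\begin{lem}\label{lem:steer}
Let $\rho$ be oscillating and let $x\leq N$. If the $\rho$-trajectory of $x$
under $\gamma$ passes above $N$, then $\rho^\varphi(\gamma)(x)>N$ for some
$\varphi\in\cK_N$.
\end{lem}

\begin{proof}
Let $j$ be the first index with $p_j>N$. We define pairs
$(\alpha_i,\beta_i)\in\R^2$ for $i=j,\dots,n$, in this order. The \emph{active}
coordinate at step $i$ is the first one if $s_i\in G$, and the second one if
$s_i\in H$.

At step $j$, the active coordinate is $p_j$. At a step $i>j$, it is the image
under $\rho(s_i)$ of the same coordinate of $(\alpha_{i-1},\beta_{i-1})$. At
every step we choose the other coordinate larger than $N$ and than all numbers
defined so far. If $i<n$, we also require that $\rho(s_{i+1})$ move it up,
which is possible since $\rho$ is oscillating.

The letters alternate between the factors, so the coordinate chosen freely at
step $i$ is the active one at step $i+1$. Therefore
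\[
N<\alpha_j<\dots<\alpha_n\qquad\text{and}\qquad N<\beta_j<\dots<\beta_n .
\]
Take $\varphi\in\cK_N$ with $\varphi(\beta_i)=\alpha_i$ for all $i$. The
$\rho^\varphi$-trajectory of $x$ is then
$p_0,\dots,p_{j-1},\alpha_j,\dots,\alpha_n$.
\end{proof}

The next proposition is the main step. Its hypothesis on trajectories involves
only the first pair of points.

\begin{prop}\label{prop:solve}
Let $\rho$ be oscillating, and let $x_1<\dots<x_k\leq N$ and
$y_1<\dots<y_k\leq N$. Suppose that the $\rho$-trajectories of $x_1$ under
$\gamma$ and of $y_1$ under $\gamma^{-1}$ both pass above $N$. Then there is
$\varphi\in\cK_N$ such that $\rho^\varphi(\gamma)(x_i)=y_i$ for all $i$.
\end{prop}

\begin{proof}
Let $k=1$. Lemma \ref{lem:steer} gives $\varphi_0,\varphi_1\in\cK_N$ with
$\rho^{\varphi_0}(\gamma)(x_1)>N\geq y_1$ and
$\rho^{\varphi_1}(\gamma^{-1})(y_1)>N\geq x_1$. Thus
\[
\rho^{\varphi_1}(\gamma)(x_1)<y_1<\rho^{\varphi_0}(\gamma)(x_1).
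\]
The maps $\varphi_t=(1-t)\varphi_0+t\varphi_1$ form a continuous path in
$\cK_N$. By the intermediate value theorem,
$\rho^{\varphi_t}(\gamma)(x_1)=y_1$ for some $t$.

Now let $k\geq2$, and suppose that $\varphi\in\cK_N$ solves the first $k-1$
equations. Put $\sigma=\rho^\varphi$. The $\sigma$-trajectory of $x_1$ under
$\gamma$ passes above $N$, for otherwise it would equal its trajectory for
$\sigma^{\varphi^{-1}}=\rho$. Let $M$ be the largest point of the
$\sigma$-trajectory of $x_{k-1}$ under $\gamma$. By monotonicity, $M>N$ and the
$\sigma$-trajectories of $x_1,\dots,x_{k-1}$ lie in $(-\infty,M]$.

Since $x_k>x_{k-1}$, the $\sigma$-trajectory of $x_k$ under $\gamma$ passes
above $M$. The $\sigma$-trajectory of $y_{k-1}$ under $\gamma^{-1}$ is that of
$x_{k-1}$ read backwards, so it reaches $M$. Since $y_k>y_{k-1}$, the
$\sigma$-trajectory of $y_k$ under $\gamma^{-1}$ also passes above $M$. The
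case $k=1$ now gives $\psi\in\cK_M$ with $\sigma^\psi(\gamma)(x_k)=y_k$. The
trajectories of $x_1,\dots,x_{k-1}$ are unchanged, so $\psi\varphi\in\cK_N$
solves all $k$ equations.
\end{proof}

\subsection{The case where $\Gamma$ is countable}

\begin{proof}[Proof of Theorem B]
Let $\cU\subseteq\Rep(\Gamma)$ and $\cO\subseteq\Homeo$ be non-empty and open,
and take $\rho\in\cU$ as in Lemma \ref{lem:nofix}. There are $x_1<\dots<x_k$
and $y_1<\dots<y_k$ such that $\cO$ contains every $f$ with $f(x_i)=y_i$ for
all $i$. Choose $N>0$ so large that
\begin{equation}\label{eq:N}
\text{all $x_i,y_i$ lie in $[-N,N]$, and $\rho^\varphi\in\cU$ whenever
$\varphi$ is the identity on $[-N,N]$.}
\end{equation}
Take $\mu\in\Lambda_0$ with $\rho(\mu)(-N)>N$. By (\ref{eq:join}) there is a
reduced product $\lambda=\mu^{-1}\nu\mu$ in $\Lambda_0$. The normal forms of
$\lambda$ and $\lambda^{-1}$ both end on the right with that of $\mu$. So the
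trajectories of $x_1$ under $\lambda$ and of $y_1$ under $\lambda^{-1}$ pass
above $N$. Proposition \ref{prop:solve} gives $\varphi\in\cK_N$ with
$\rho^\varphi(\lambda)\in\cO$, and $\rho^\varphi\in\cU$ by (\ref{eq:N}).
\end{proof}

\begin{proof}[Proof of Theorem A for countable $\Gamma$]
Let $\cU$, $x_i$ and $J_i$ be given by Lemma \ref{lem:transfer}, and pick
$y_i\in J_i$. Take $\rho\in\cU$ as in Lemma \ref{lem:nofix}, and $N>0$
satisfying (\ref{eq:N}).

Choose $\kappa\in\Lambda_0$ with $\rho(\kappa)(0)>N$, and $N'\geq N$ such that
the trajectory of $0$ under $\kappa$ lies in $[-N',N']$. Next, choose
$\mu\in\Lambda_0$ such that $\rho(\mu)(-N')>N'$ and $\kappa\mu$ is reduced. To
find it, take $\mu_0\in\Lambda_0$ with $\rho(\nu\mu_0)(-N')>N'$ for all
$\nu\in\{id,u,v\}$, and let $\mu=\nu\mu_0$ with $\nu$ given by (\ref{eq:join}).

\medskip
\noindent{\bf Claim:} \emph{If $\gamma$ contains $\kappa\mu$ and $x\in[-N,N]$,
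then $\rho^\varphi(\gamma)(x)>N$ for some $\varphi$ that is the identity on
$[-N,N]$.}
\medskip

Write $\gamma=\gamma''\kappa\mu\gamma'$ as a reduced product. By Lemma
\ref{lem:steer}, it is enough to find $\psi$, equal to the identity on
$[-N,N]$, such that the $\rho^\psi$-trajectory of $x$ under $\gamma$ passes
above $N$. If $\rho(\gamma')(x)\geq-N'$, then $\rho(\mu\gamma')(x)>N'$ and we
take $\psi=id$.

Otherwise, the trajectory of $x$ under $\mu\gamma'$ passes below $-N'$. So does
that of $0$ under $(\mu\gamma')^{-1}$, because $\rho(\mu^{-1})(0)<-N'$. Apply
Proposition \ref{prop:solve} with $k=1$ to the reflected line. We get $\psi$,
equal to the identity on $[-N',\infty)$, with $\rho^\psi(\mu\gamma')(x)=0$. The
trajectory of $0$ under $\kappa$ is unchanged, so
$\rho^\psi(\kappa\mu\gamma')(x)>N$. This proves the claim.

\medskip
By (\ref{eq:join}) there is a reduced product
$w=(\kappa\mu)^{-1}\nu'(\kappa\mu)$ in $\Lambda_0$. If $\gamma$ contains $w$,
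then both $\gamma$ and $\gamma^{-1}$ contain $\kappa\mu$. Fix $i$. The claim,
applied to $(\gamma,x_i)$ and to $(\gamma^{-1},y_i)$, gives $\varphi_0$ and
$\varphi_1$, both the identity on $[-N,N]$, such that
\[
\rho^{\varphi_1}(\gamma)(x_i)<y_i<\rho^{\varphi_0}(\gamma)(x_i).
\]
For some convex combination $\varphi$ of these two maps, $\rho_i=\rho^\varphi$
satisfies $\rho_i(\gamma)(x_i)=y_i$. It lies in $\cU$ by (\ref{eq:N}). Lemma
\ref{lem:transfer} now yields $\gamma(U)\cap V\neq\emptyset$.
\end{proof}

\subsection{The general case}

We use a standard consequence of compactness; see \cite[Lemma 3.1.1]{km} or
\cite[Lemma 2.2]{rivas}. A finite subset $E$ of $\Gamma$ lies in a positive
cone of $\Gamma$ as soon as it lies in a positive cone of each finitely
generated subgroup containing $E$.

\begin{proof}[End of the proof of Theorem A]
We may assume that $U=\prod_iV_{S_i}$ and $V=\prod_iV_{T_i}$. Suppose that no
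non-trivial $w\in\Lambda_0$ works. Then for each such $w$ there are an element
$\gamma_w$ containing $w$ and an index $i$ such that
$E_w=S_i\cup\gamma_w^{-1}T_i\gamma_w$ lies in no positive cone of $\Gamma$.
Hence $E_w$ lies in no positive cone of some finitely generated subgroup
$\Gamma_w\supseteq E_w$.

Choose countable subgroups $G'\leq G$ and $H'\leq H$ such that $\Gamma'=G'*H'$
contains $u$, $v$ and all the $S_i$, $T_i$, $\gamma_w$ and $\Gamma_w$. Normal
forms in $\Gamma'$ are the same as in $\Gamma$, and the $S_i,T_i$ define
non-empty open subsets of $\LO(\Gamma')$. By the countable case, there is a
non-trivial $w\in\Lambda_0$ for which $E_w$ lies in a positive cone of
$\Gamma'$. Restricting this cone to $\Gamma_w$ gives a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:isolated}]
Suppose that all cones in a non-empty open set $U\subseteq\LO(\Gamma)$ have the
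same intersection $P_0$ with $\Lambda$. The set $U^-=\{P^{-1}\mid P\in U\}$ is
open. By Theorem A with $k=2$, there is $\lambda\in\Lambda$ such that
$\lambda(U)$ meets both $U$ and $U^-$. Then
$P_0=\lambda P_0\lambda^{-1}=P_0^{-1}$, which is impossible.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:free}]
Let $\Lambda\leq F$ be non-cyclic. Fix a basis of $F$, and let $a$ be a basis
element occurring in the cyclically reduced form of some element of $\Lambda$.
Write $F=\langle a\rangle*F'$, where $F'$ is generated by the rest of the
basis. Then $\Lambda$ is non-elementary for this splitting, so Theorem A and
Baire's theorem give a dense orbit. Conversely, each $\gamma\neq id$ preserves
the disjoint non-empty open sets $V_{\{\gamma\}}$ and $V_{\{\gamma^{-1}\}}$. So
no cyclic subgroup has a dense orbit.
\end{proof}

\subsection{An example}\label{sec:example}

The last observation holds in any left-orderable group. It shows that cyclic
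subgroups must be excluded from Theorem A. It also rules out topological
mixing, since $\gamma^n(V_{\{\gamma\}})$ misses $V_{\{\gamma^{-1}\}}$ for all
$n$.

Subgroups of a factor cannot be allowed either, even if they have no isolated
left-orderings of their own, as is the case for $\Z^2$ \cite{sikora}. Let
$\Gamma=\Z^2*\langle t\rangle$ with $\Z^2=\langle a,b\rangle$, and consider the
inequalities
\[
id\prec a,\qquad id\prec t\prec b,\qquad at\prec t .
\]
They hold for any ordering induced at the point $0$ by the action
\[
a(x)=x+\tfrac1{10}\cos(2\pi x),\qquad b(x)=x+1,\qquad t(x)=x+\tfrac12 .
\]
So they define a non-empty open subset of $\LO(\Gamma)$. They imply
$a^n\prec a^nt\preceq t\prec b$ for all $n\geq0$. Hence $a$ and all the
elements $a^nb$, $n\in\Z$, are positive, which forces the lexicographic
ordering on $\Z^2$. Thus the conclusion of Corollary \ref{cor:isolated}, and
with it weak mixing, fails for $\Lambda=\Z^2$.

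\section{Cyclic splittings and limit groups}

Theorem C will follow from Theorem B and the next statement.

\begin{prop}\label{prop:cyclic}
Let a countable left-orderable group $\Gamma$ be the fundamental group of a
finite graph of groups with cyclic edge groups, and let $A$ be a vertex group.
If $\Lambda\leq A$ is generically dense in $A$, then it is generically dense in
$\Gamma$.
\end{prop}

Some restriction on the edge groups is needed: $F_2\times\Z$ is an HNN
extension of $F_2$, and it has isolated left-orderings \cite{mr}.

To prove the proposition we perturb the action of $A$, and then conjugate the
rest of the action so that the relations hold again. The first lemma provides
the conjugating maps.

\begin{lem}\label{lem:stable}
Let $f$ be a rich automorphism of a set $Q\subset\R$, and let $E\subset Q$ be
finite. There is a finite set $E^*$, with $E\subseteq E^*\subset Q$, that has
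the following property. Suppose that $f'$ is a rich automorphism of a set $Q'$
with $E^*\subset Q'\subset\R$, and that $f'(x)=f(x)$ whenever $x$ and $f(x)$
lie in $E^*$. Then there is an increasing bijection $\theta:Q\to Q'$ that fixes
$E$ pointwise and satisfies $\theta f=f'\theta$.
\end{lem}

\begin{proof}
Enlarge $E$ so that the finitely many orbitals meeting it alternate in sign.
Choose $m\geq1$ such that $y$ lies between $f^{-m}(x)$ and $f^m(x)$ whenever
$x,y\in E$ are in the same orbital. Put
\[
E^*=\{f^n(x)\mid x\in E,\ |n|\leq m\}.
\]
If $f'$ is as in the statement, then $f'^n(x)=f^n(x)$ for $x\in E$ and
$|n|\leq m$. In particular, each point of $E$ has the same sign for $f$ and for
$f'$.

We claim that $\theta_0(f^n(x))=f'^n(x)$, for $x\in E$ and $n\in\Z$, is well
defined and increasing. It suffices to check that, for $x,y\in E$, the points
$f^n(x)$ and $f'^n(x)$ compare with $y$ in the same way. If $x$ and $y$ share
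an $f$-orbital, this follows from the choice of $m$. If they do not, then some
point of $E$ between $x$ and $y$, possibly $y$ itself, has sign opposite to
that of $x$. So $x$ and $y$ also lie in different $f'$-orbitals, and both
$f^n(x)$ and $f'^n(x)$ are on the same side of $y$ as $x$.

The orbitals of $f$ form a countable ordered set without endpoints in which
both signs are dense, and so do those of $f'$. A back-and-forth argument gives
an increasing, sign-preserving bijection between these two sets that matches
the two orbitals through each point of $E$.

Let $O$ and $O'$ be matched orbitals. We assume that they are positive; for
negative ones, use $f^{-1}$ and $f'^{-1}$. Pick $p\in O$ and $p'\in O'$, with
$p=p'\in E$ if $O$ meets $E$. The sets $Q\cap[p,f(p))$ and $Q'\cap[p',f'(p'))$
are countable and densely ordered, with a first element and no last one. The
map $\theta_0$ matches finite subsets of them. Extend this matching to an
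increasing bijection between the two sets, and then equivariantly to a map
$O\to O'$. Together, these maps form $\theta$.
\end{proof}

The second lemma turns approximation into exact agreement on a finite set.

\begin{lem}\label{lem:exact}
Let $\Lambda$ be generically dense in a countable left-orderable group $A$, and
let $\cO\subseteq\Homeo$ be non-empty and open. Let $\rho\in\Rep(A)$, and let
$E\subset\R$ be a finite set of points with trivial stabilizers. There is a
rich $\sigma\in\Rep(A)$ such that $E\subset Q_\sigma$,
$\sigma(\Lambda)\cap\cO\neq\emptyset$, and $\sigma(a)(x)=\rho(a)(x)$ whenever
$a\in A$ and both $x$ and $\rho(a)(x)$ lie in $E$.
\end{lem}

\begin{proof}
Choose a non-empty open set $\cO'$ such that $h\cO'h^{-1}\subseteq\cO$ for all
$h$ close enough to the identity. The representations under which the image of
$\Lambda$ meets $\cO'$ form an open dense set. By Lemma \ref{lem:rich}, this
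set contains a sequence of rich representations $\sigma_n\to\rho$.

Let $q_1,\dots,q_m\in E$ represent the $\rho$-orbits that meet $E$, and choose
$q_{i,n}\in Q_{\sigma_n}$ with $q_{i,n}\to q_i$. Each $x\in E$ can be written
uniquely as $\rho(a)(q_i)$. Put $x^{(n)}=\sigma_n(a)(q_{i,n})$. Then
$x^{(n)}\in Q_{\sigma_n}$ and $x^{(n)}\to x$. By uniqueness, if $x$ and
$y=\rho(a')(x)$ both lie in $E$, then $y^{(n)}=\sigma_n(a')(x^{(n)})$.

For large $n$ the map $x^{(n)}\mapsto x$ is increasing, and it extends to a
piecewise affine homeomorphism $h_n$, with $h_n\to id$. Take
$\sigma=h_n\sigma_nh_n^{-1}$ and $Q_\sigma=h_n(Q_{\sigma_n})$ for $n$ large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cyclic}]
We can build $\Gamma$ from $A$ by adding one edge at a time, and all the
intermediate groups embed in $\Gamma$. So it suffices to treat the two cases
\[
\Gamma=A*_{\langle c\rangle}B\qquad\text{and}\qquad
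\Gamma=\langle A,t\mid tct^{-1}=d\rangle .
\]
If $c=id$, then $\Rep(\Gamma)$ is the product of $\Rep(A)$ with another space,
and the result is immediate. Assume that $c\neq id$. Let $\Sigma=A\cup B$ in
the first case, and $\Sigma=A\cup\{t^{\pm1}\}$ in the second.

Let $\cU\subseteq\Rep(\Gamma)$ and $\cO\subseteq\Homeo$ be non-empty and open,
and take a rich $\rho\in\cU$. Since $Q_\rho$ is dense, finitely many equalities
$\rho'(\gamma)(q)=\rho(\gamma)(q)$ with $q\in Q_\rho$ guarantee that
$\rho'\in\cU$. Write these elements $\gamma$ as words in $\Sigma$, and collect
the points visited when the words are applied to the points $q$. We obtain a
finite set $E\subset Q_\rho$ such that $\rho'\in\cU$ as soon as
\begin{equation}\label{eq:agree}
\rho'(s)(x)=\rho(s)(x)\quad\text{whenever $s\in\Sigma$ and both $x$ and
$\rho(s)(x)$ lie in $E$.}
\end{equation}

In the first case, let $E^*$ be given by Lemma \ref{lem:stable} for the action
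of $c$ on $Q_\rho$. Let $\sigma\in\Rep(A)$ be given by Lemma \ref{lem:exact}
for $\rho|_A$ and $E^*$. Lemma \ref{lem:stable} then provides an increasing
bijection $Q_\rho\to Q_\sigma$. It extends to $\theta_c\in\Homeo$, which fixes
$E$ pointwise and satisfies $\theta_c\rho(c)\theta_c^{-1}=\sigma(c)$. We may
therefore define $\rho'\in\Rep(\Gamma)$ by
\[
\rho'|_A=\sigma,\qquad\rho'(b)=\theta_c\,\rho(b)\,\theta_c^{-1}\quad(b\in B).
\]

In the second case, let $E^*$ be the union of the sets given by Lemma
\ref{lem:stable} for $c$ and for $d$. We get $\sigma$, $\theta_c$ and
$\theta_d$ in the same way, and we put
\[
\rho'|_A=\sigma,\qquad\rho'(t)=\theta_d\,\rho(t)\,\theta_c^{-1}.
\]
This defines a representation, because
$\rho'(t)\sigma(c)\rho'(t)^{-1}=\theta_d\rho(d)\theta_d^{-1}=\sigma(d)$.

In both cases $\rho'$ satisfies (\ref{eq:agree}), and
$\rho'(\Lambda)=\sigma(\Lambda)$ meets $\cO$.
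\end{proof}

For case (ii) of Theorem C we need the following facts about a finitely
generated group $\Gamma$ acting freely on an $\R^n$-tree. They can all be found
in \cite{guirardel}.
\begin{itemize}
\item[(a)] Maximal abelian subgroups of $\Gamma$ are malnormal, and commutation
is a transitive relation on $\Gamma\setminus\{id\}$.
\item[(b)] (Rips) If $n=1$ and $\Gamma$ is freely indecomposable, then $\Gamma$
is free abelian or a closed surface group.
\item[(c)] (Guirardel) If $n\geq2$ and $\Gamma$ is freely indecomposable, then
$\Gamma$ is the fundamental group of a finite graph of groups with cyclic edge
groups, whose vertex groups are finitely generated and act freely on
$\R^{n-1}$-trees.
\end{itemize}

\begin{proof}[Proof of Theorem C]
By Lemma \ref{lem:transfer}, it is enough to show that $\Gamma$ is generically
dense in itself. This holds as soon as some subgroup is generically dense in
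$\Gamma$. Case (i) therefore follows from Theorem B and Proposition
\ref{prop:cyclic}.

In case (ii) we argue by induction on $n$. By Theorem B, we may assume that
$\Gamma$ is freely indecomposable. If $n=1$, then $\Gamma$ is a non-abelian
closed surface group by (b), and (a) excludes the Klein bottle. The standard
presentation displays $\Gamma$ as an amalgam $F_p*_{\Z}F_q$ of free groups with
$p\geq2$, so case (i) applies.

Let $n\geq2$, and take the splitting given by (c). By induction and Proposition
\ref{prop:cyclic}, it suffices to show that some vertex group is non-abelian.
Suppose that they are all abelian. Then $\Gamma$ fixes no vertex of the
Bass--Serre tree. Let $T$ be the minimal invariant subtree. Its edge
stabilizers are non-trivial, because $\Gamma$ is freely indecomposable and not
cyclic. By transitivity of commutation, all vertex stabilizers of $T$ lie in
one maximal abelian subgroup, which is unique with this property and hence
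normal. It is also malnormal by (a), so it equals $\Gamma$. This contradicts
the assumption that $\Gamma$ is non-abelian.
\end{proof}

\end{document}
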